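\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\deft}[1]{\textbf{#1}}
\newcommand{\sys}[1]{\textsf{#1}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\comp}{\mathtt{comp}}
\newcommand{\por}{\mathtt{Or}}
\newcommand{\keep}{\mathtt{keep}}
\newcommand{\take}{\mathtt{take}}
\newcommand{\give}{\mathtt{put}}
\newcommand{\test}{\mathtt{test}}
\newcommand{\step}{\Rightarrow}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\sge}{\sqsupseteq}

\title{Inhabitation in Scott's Model $=$ Validity in Boolean Algebras}
\author{Claude}
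\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inhabitation for the intersection type systems that describe
models of the $\lambda$-calculus, which is Problem~13 of the TLCA list.
We prove that inhabitation is \emph{decidable} for the system of Scott's
model $D_\infty$, although its intersection is idempotent and no bound is
put on rank or dimension. We show first that a type is inhabited if and
only if a first-order sentence computed from it holds in all non-trivial
Boolean algebras. We then deduce that the problem is PSPACE-complete.
Finally, we classify the other twelve systems of the standard catalogue.
In two of them every type is inhabited. In the remaining ten, including
those of Coppo--Dezani--Zacchi, Dezani--Honsell--Motohama and
Honsell--Ronchi Della Rocca, inhabitation is undecidable.
\end{abstract}

\section{Introduction}

Since the early eighties, \emph{intersection types} have been used to give
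finitary descriptions of models of the $\lambda$-calculus
\cite{BCD,CDZ,HR,ABD}. Types stand for the compact elements of a model, and
a term has a type when its denotation lies above the corresponding element.
Different models are obtained by imposing different equations on the atomic
types. The first model to be discovered, Scott's $D_\infty$ \cite{Scott},
corresponds to a single atom $o$ with the equation $o\sim\omega\to o$,
where $\omega$ is the universal type. We call this system \sys{Scott}.

The \emph{inhabitation problem} asks whether some closed term has a given
type. In semantic terms, it asks whether a given basic open set of the
model contains a definable element. Urzyczyn \cite{Urz99} proved it
undecidable when there are infinitely many atoms and no equations between
them. Problem~13 of the TLCA list of open problems \cite{TLCA} raises the
same question for the other systems in the literature. The known proofs do
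not carry over: they store the symbols of a machine in unrelated atoms,
whereas these systems have one or two atoms, which are usually equivalent
to arrow types.

We take as reference the thirteen systems catalogued in
\cite[Part~III]{BDS}, and we answer the question for all of them
(Theorems~\ref{t:pspace} and~\ref{t:others}):
\begin{center}
\begin{tabular}{ll}
\hline
\sys{Scott} & PSPACE-complete\\
\sys{CDZ}, \sys{DHM}, \sys{HR}, \sys{HL}, \sys{Plotkin} & undecidable\\
\sys{BCD}, \sys{Engeler}, \sys{CDS}, \sys{CDV}, \sys{CD} & undecidable\\
\sys{Park}, \sys{AO} & every type is inhabited\\
\hline
\end{tabular}
\end{center}
To our knowledge the first two lines are new, and the first is our main
result. The third line follows from Urzyczyn's work, and the fourth is an
easy observation for which we claim no novelty.

The usual search for an inhabitant looks for one term satisfying several
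judgements at once. Both the number of judgements and their environments
grow without bound, and this is still so in \sys{Scott}. However, in this
system every goal can be brought to the same type $o$. A term which solves
some of the judgements therefore also solves all the judgements that later
arise from them. So if we start from a \emph{minimal} unsolvable set of
judgements, then along a failing branch of the search no judgement ever
disappears: it can only split into several copies. The splittings generate
a Boolean algebra, and this algebra is all that has to be remembered about
the search. In this way we obtain a characterization
(Theorem~\ref{t:char}): a type is inhabited exactly when it is
\emph{valid}, that is, true over every non-trivial Boolean algebra. Since
truth is a first-order property of the algebra, validity is decidable by a
theorem of Tarski.

\paragraph{Relation with solvability.}
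Our characterization resembles the principle ``solvability $=$ typability $+$
inhabitation'' of Bucciarelli, Kesner and Ronchi Della Rocca \cite{BKR21}.
In their pattern calculus, a type $A_1\to\dots\to A_n\to\sigma$ with an
observable target $\sigma$ certifies solvability when all the $A_j$ are
inhabited, because the inhabitants form a head context leading to the type
$\sigma$. We use a similar certificate to prove \emph{emptiness}. No closed
term has type $o$, so that
\begin{quote}
an intersection is empty if one of its components
$A_1\to\dots\to A_n\to o$ has all its argument types inhabited.
\end{quote}
If the converse held, inhabitation could be decided by recursion on types.
It fails for $(o\to\omega\to o)\cap(\omega\to o\to o)$, which is empty
although each of its components is inhabited. We restore it by means of
the counting of multiplicities, which also appears in \cite{BKR18,BKR21}:
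single types are replaced by indexed families of types, in which
repetitions matter. Finite families are the multisets of non-idempotent
systems. They are not enough here (Example~\ref{e:valid}), so we use their
limits, and our algorithm differs from that of \cite{BKR18,BKR21}.

\paragraph{Related work.}
With unrelated atoms, inhabitation is EXPSPACE-complete at rank~2 and
undecidable at rank~3 \cite{Urz09}; see \cite{Dud26} for a recent uniform
treatment of this and related undecidability results. The problem is
equivalent to $\lambda$-definability in finite models \cite{SMGB}.
Decidability has been recovered by dropping typing rules \cite{KT}, by
dropping idempotence \cite{BKR18}, and by bounding the multiset dimension,
which counts simultaneous judgements \cite{DR}. We make none of these
restrictions. Padovani \cite{Pad} and Loader \cite{Loa} obtained
decidability over very small base types for a different problem,
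observational equivalence in simply typed calculi.

Several of our tools are classical. Logical relations on $D_\infty$, and
their Kripke version, go back to Plotkin \cite{Plo}. Our completeness proof
follows Henkin's method of adding witnesses. The analysis of Boolean
algebras by truncated invariants follows Tarski \cite{Tar} and Kozen
\cite{Koz}. The use of intersections to create new judgements during a
simulation is due to Urzyczyn \cite{Urz99,Urz09}.

\paragraph{Organization of the paper.}
The systems and their models are recalled in Section~\ref{s:systems}.
Section~\ref{s:relations} develops the logical relations used to prove that
a type is empty. The characterization for \sys{Scott} is established in
Section~\ref{s:char} and turned into an algorithm in Section~\ref{s:algo}.
Section~\ref{s:others} treats the other twelve systems, and
Section~\ref{s:concl} lists what remains open.

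\section{The Type Systems and their Models}\label{s:systems}

\deft{Types} are given by the grammar
\[ A,B ::= \alpha \mid \omega \mid A\to B \mid A\cap B, \]
where $\alpha$ ranges over the atoms of the system. Arrows associate to the
right, and $A^k\to B$ stands for $A\to\dots\to A\to B$ with $k$ copies of
$A$. Every system has a preorder $\le$ on types, for which $\cap$ is a meet
and $\omega$ is the top; $\sim$ is the associated equivalence. An
\deft{environment} $\Gamma$ is a finite map from variables to types. The
typing rules for pure $\lambda$-terms are:
\[
\frac{}{\Gamma,x:A\vdash x:A}\qquad
\frac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\to B}\qquad
\frac{\Gamma\vdash M:A\to B\quad\Gamma\vdash N:A}{\Gamma\vdash MN:B}
\]
\[
\frac{\Gamma\vdash M:A\quad\Gamma\vdash M:B}{\Gamma\vdash M:A\cap B}\qquad
\frac{\Gamma\vdash M:A\quad A\le B}{\Gamma\vdash M:B}\qquad
\frac{}{\Gamma\vdash M:\omega}
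\]
Weakening is admissible. A type $A$ is \deft{inhabited} if $\vdash M:A$ for
some closed term $M$.

System \sys{BCD} has infinitely many atoms, and its preorder is generated
by the further laws
\[
\omega\le A\to\omega\qquad
(A\to B)\cap(A\to C)\le A\to (B\cap C)\qquad
\frac{A'\le A\quad B\le B'}{A\to B\le A'\to B'}.
\]
The next five systems have the same laws, only the atoms displayed, and the
following axioms:
\[
\begin{array}{llll}
\sys{Scott} & & o\sim\omega\to o\\
\sys{Park}  & & o\sim o\to o\\
\sys{CDZ}\ \text{\cite{CDZ}} & o\le\iota & o\sim\iota\to o & \iota\sim o\to\iota\\
\sys{DHM}\ \text{\cite{DHM}} & o\le\iota & o\sim\omega\to o & \iota\sim o\to\iota\\
\sys{HR}\ \text{\cite{HR}}   & o\le\iota & o\sim\iota\to o &
   \iota\sim(\iota\to\iota)\cap(o\to o).
\end{array}
\]
System \sys{HL} is \sys{CDZ} without $\omega$. System \sys{AO} has no
atoms, and has the laws of \sys{BCD} with the first one replaced by
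$A\to B\le\omega\to\omega$. About the remaining systems we only need to
know that their preorders are included in that of \sys{BCD}, that
\sys{Plotkin} has $\omega$ and a single atom $o$, and that \sys{Engeler},
\sys{CDS}, \sys{CDV} and \sys{CD} have infinitely many atoms (the last two
have no $\omega$).

\subsection{Inverse Limit Models}

We recall Scott's construction \cite{Scott,BDS}. Let $D_0$ be a finite
lattice, and let $D_{n+1}$ be the lattice of monotone maps from $D_n$ to
itself. Fix an injective map $i:D_0\to D_1$ preserving $\bot$ and joins; we
specify it by giving $a\cdot b=i(a)(b)$ for $a,b\in D_0$. The resulting
inverse limit is a complete lattice $(D,\sle)$ with the following
properties.
\begin{itemize}
\item Up to identification, $D_0\subseteq D_1\subseteq\dots\subseteq D$,
and the inclusions preserve finite joins. The compact elements of $D$ are
those of $K=\bigcup_nD_n$. For every $d\in D$ there is a greatest
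$\pi_nd\in D_n$ below $d$, and $d=\bigsqcup_n\pi_nd$.
\item There is an application $d\cdot d'$ which makes $D$ order-isomorphic
to its lattice of continuous self-maps. If $a\in D_{n+1}$, then
$a\cdot d=a(\pi_nd)\in D_n$.
\end{itemize}
Thus terms have denotations $\sem{M}_\rho\in D$. For $a,b\in K$, the step
function $(a\step b)\in K$ maps $d$ to $b$ if $a\sle d$, and to $\bot$
otherwise. Once the atoms are interpreted in $D_0$, we put
\[ \sem{\omega}=\bot,\qquad \sem{A\cap B}=\sem A\sqcup\sem B,\qquad
   \sem{A\to B}=\sem A\step\sem B. \]
Read $A\le B$ as $\sem B\sle\sem A$. The laws of \sys{BCD} always hold, and
we say that $D$ is a \deft{model} of a system if the axioms on its atoms
hold too. In this case, by induction on derivations,
\begin{equation}\label{eq:sound}
\vdash M:A\quad\text{implies}\quad\sem A\sle\sem M\qquad(M\text{ closed}).
\end{equation}
We write $D_\infty$ for the model of \sys{Scott} given by
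$D_0=\{\bot,\top\}$, $a\cdot b=a$ and $\sem o=\top$.

\section{Families and Logical Relations}\label{s:relations}

A \deft{space} $(I,\Bb)$ is a non-empty set $I$ with a Boolean algebra
$\Bb$ of subsets of $I$. A \deft{family} over it is a function on $I$ which
takes finitely many values, each of them on a set belonging to $\Bb$. Any
pointwise function of finitely many families is again a family. We extend
operations and the order $\sle$ pointwise to families.

In this section we fix an inverse limit $D$, a space, and a partially
ordered set $W$ of \deft{worlds}. Except for system \sys{HR}, one world
will be enough.

\begin{definition}
A \deft{base} assigns to each $w\in W$ a downward closed set $R^0_w$ of
$D_0$-valued families, increasing with $w$, such that for $D_0$-valued
families $a$ and $b$:
\begin{itemize}
\item[(B1)] if $a,b\in R^0_w$, then $a\cdot b\in R^0_w$;
\item[(B2)] if $a\notin R^0_w$, then $a\cdot b\notin R^0_w$ for some
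$b\in R^0_w$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:relation}
Every base extends to downward closed sets $R_w$ of $K$-valued families,
increasing with $w$, such that the $D_0$-valued members of $R_w$ are those
of $R^0_w$, and
\begin{equation}\label{eq:L}
a\in R_w\quad\text{iff}\quad a\cdot b\in R_{w'}
\text{ for all $w'\ge w$ and all $b\in R_{w'}$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $R^{n+1}_w$ consist of the $D_{n+1}$-valued families $a$ such that
$a\cdot b\in R^n_{w'}$ for all $w'\ge w$ and $b\in R^n_{w'}$. Each $R^n_w$
is increasing with $w$, and is downward closed among $D_n$-valued families.
We prove by induction on $n$, for all $w$:
\[ \text{(a) } R^n_w\subseteq R^{n+1}_w,\qquad
   \text{(b) } a\in R^{n+1}_w \text{ implies } \pi_na\in R^n_w. \]
For $n=0$, (a) follows from (B1). If $a\in R^1_w$ and $b\in R^0_w$, then
$(\pi_0a)\cdot b\sle a\cdot b\in R^0_w$, so (b) follows from (B2).

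Assume both statements for $n$, and let $w'\ge w$. If $a\in R^{n+1}_w$ and
$b\in R^{n+1}_{w'}$, then
$a\cdot b=a\cdot\pi_nb\in R^n_{w'}\subseteq R^{n+1}_{w'}$, which gives (a).
If $a\in R^{n+2}_w$ and $b\in R^n_{w'}$, then $a\cdot b\in R^{n+1}_{w'}$,
so $(\pi_{n+1}a)\cdot b\sle\pi_n(a\cdot b)\in R^n_{w'}$, which gives (b).

Put $R_w=\bigcup_nR^n_w$. By (a) and (b), $\pi_n$ maps $R_w$ into $R^n_w$,
so the $D_n$-valued members of $R_w$ are those of $R^n_w$. Downward closure
follows. For a $D_{n+1}$-valued $a$ we have $a\cdot b=a\cdot\pi_nb$, so
\eqref{eq:L} is the definition of $R^{n+1}_w$.
\end{proof}

\begin{lemma}[Invariance]\label{l:invariance}
Let $M$ be a closed term and $a$ a $K$-valued family. If $a(c)\sle\sem M$
for all $c\in I$, then $a\in R_w$ for all $w$.
\end{lemma}
\begin{proof}
We prove by induction on an arbitrary term $M$ that, if $\rho$ maps its
free variables to families in $R_w$ and $a(c)\sle\sem M_{\rho(c)}$ for all
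$c$, then $a\in R_w$.
\begin{itemize}
\item If $M$ is a variable, we use downward closure.
\item Let $M=M_1M_2$. By continuity of application, there are compact
$f(c)\sle\sem{M_1}_{\rho(c)}$ and $b(c)\sle\sem{M_2}_{\rho(c)}$ with
$a(c)\sle f(c)\cdot b(c)$. We choose them as functions of $(a(c),\rho(c))$,
so that $f$ and $b$ are families. By the induction hypothesis $f,b\in R_w$,
hence $a\sle f\cdot b\in R_w$.
\item Let $M=\lambda x.N$, $w'\ge w$ and $b\in R_{w'}$. The induction
hypothesis for $N$ at $w'$, with $x$ mapped to $b$, gives
$a\cdot b\in R_{w'}$. We conclude by \eqref{eq:L}.\qedhere
\end{itemize}
\end{proof}

\section{Characterizing Inhabitation in System \sys{Scott}}\label{s:char}

In this section and the next one we work in \sys{Scott}. The set of
\deft{components} of a type is defined by
\[
\begin{array}{ll}
\comp(\omega)=\emptyset & \comp(A\cap B)=\comp(A)\cup\comp(B)\\
\comp(o)=\{o\} & \comp(A\to B)=\{A\to\sigma\mid\sigma\in\comp(B)\}.
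\end{array}
\]
Every type is equivalent to the intersection of its components, the empty
intersection being $\omega$. A component has the form
$\sigma=A_1\to\dots\to A_k\to o$, where $k$ is its \deft{arity}. We put
$\sigma[j]=A_j$ for $j\le k$, and $\sigma[j]=\omega$ for $j>k$. The axiom
of \sys{Scott} gives
\begin{equation}\label{eq:pad}
\sigma\sim\sigma[1]\to\dots\to\sigma[n]\to o\qquad\text{for all }n\ge k.
\end{equation}

\begin{definition}\label{d:truth}
Let $A$ be a family of types over a space $(I,\Bb)$. A \deft{selection} of
$A$ is a family $\sigma$ such that $\sigma(c)\in\comp(A(c))$ for all
$c\in I$. The family $A$ is \deft{false} if it has a selection $\sigma$
such that all the families $\sigma[j]$, $j\ge1$, are true. Otherwise it is
\deft{true}. A type is \deft{valid} if, seen as a constant family, it is
true over every space.
\end{definition}

The definition is by induction on the \deft{weight} of $A$, that is, the
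largest number of occurrences of $o$ in a value of $A$. Note that the
constant family $o$ is false. A family which takes the value $\omega$
somewhere has no selection, so it is true.

\begin{example}\label{e:valid}
Let $\por=(o\to\omega\to o)\cap(\omega\to o\to o)$ and $X\in\Bb$. We say
that $X$ \emph{splits} if it is the union of two disjoint non-empty members
of $\Bb$. The atoms of $\Bb$ are its non-empty members that do not split.
\begin{enumerate}
\item The family equal to $\omega$ on $X$ and to $o$ elsewhere is true iff
$X\neq\emptyset$.
\item The family equal to $\por$ on $X$ and to $o\to o\to o$ elsewhere is
true iff $X$ does not split. Indeed, a selection divides $X$ into two
parts, and by (1) its arguments are true iff both parts are non-empty. In
particular, $\por$ is not valid.
\item Let $B=(\omega\to\por\to o)\cap(o\to(o\to o\to o)\to o)$. By (1) and
(2), $B$ is false iff $\Bb$ has an atom. Hence $B\to o$ is true over every
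finite space, but it is not valid.
\item Let $C=(o\to o\to\omega\to o)\cap(o\to\omega\to o\to o)\cap
(\omega\to o\to o\to o)$. It is false iff $I$ has a partition into three
non-empty members of $\Bb$. Every atomless algebra has such a partition, so
$B\to C\to o$ is valid. It is inhabited by
$\lambda xg.\,x\,g\,(\lambda ab.\,x\,b\,(\lambda a'b'.\,g\,a\,a'\,b'))$.
\end{enumerate}
\end{example}

\subsection{From Inhabitants to Validity}

\begin{lemma}[Soundness]\label{l:soundness}
If $\sem A\sle\sem M$ in $D_\infty$ for some closed $M$, then $A$ is valid.
\end{lemma}
\begin{proof}
Fix a space. Take a single world, and let $R^0$ consist of all $D_0$-valued
families except the constant $\top$. This is a base, since $a\cdot b=a$ on
$D_0$. By Lemma~\ref{l:invariance} it is enough to prove that a family of
types $B$ is true iff $\sem B\in R$. We use induction on the weight of $B$.

Let $n$ bound the arities of the components of the values of $B$. For any
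families $b_1,\dots,b_n$, the family $\sem B\cdot b_1\cdots b_n$ is
$D_0$-valued by \eqref{eq:pad}. Its value at $c$ is $\top$ iff some
$\sigma(c)\in\comp(B(c))$ satisfies $\sem{\sigma(c)[j]}\sle b_j(c)$ for all
$j\le n$. Such a component can be chosen as a function of
$(B(c),b_1(c),\dots,b_n(c))$. So, by \eqref{eq:L} and downward closure,
$\sem B\notin R$ iff $B$ has a selection $\sigma$ with
$\sem{\sigma[j]}\in R$ for all $j\le n$. For $j>n$ the family $\sigma[j]$
is constantly $\omega$, hence true. By the induction hypothesis,
$\sem B\notin R$ iff $B$ is false.
\end{proof}

\subsection{From Validity to Inhabitants}

A \deft{stage} is a finite set $P$ together with environments
$(\Gamma_c)_{c\in P}$ having a common domain. A function $A$ from a subset
$Q$ of $P$ to types is \deft{inhabited at} $P$ if there is a single term
$M$, with free variables in that domain, such that $\Gamma_c\vdash M:A(c)$
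for all $c\in Q$. The subset $Q$ is \deft{solved} if the constant function
$o$ on $Q$ is inhabited at $P$; in particular $\emptyset$ is solved. The
stage is \deft{critical} if $P$ is not solved but all its proper subsets
are. An \deft{extension} of $P$ is a stage $P'$ with a \emph{surjection}
$r:P'\to P$ such that $\Gamma_{r(c)}\subseteq\Gamma_c$ for all $c\in P'$.
By weakening, if $A$ is inhabited at $P$, then $A\circ r$ is inhabited at
$P'$.

The next lemma is the central step. It says that an empty type can be given
a certificate of emptiness without losing any judgement.

\begin{lemma}[Witnessing]\label{l:witness}
Let $P$ be a critical stage, and let $A$ be a function from $P$ to types
which is not inhabited at $P$. Then there are a critical extension
$r:P'\to P$ and components $\sigma(c)\in\comp(A(r(c)))$, for $c\in P'$,
such that every $\sigma[j]$ is inhabited at $P'$.
\end{lemma}
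\begin{proof}
Let $n$ bound the arities of the components of the values of $A$, and let
$y_1,\dots,y_n$ be new variables. Consider the stage
\[ Q=\{(c,\tau)\mid c\in P,\ \tau\in\comp(A(c))\},\qquad
\Gamma_{(c,\tau)}=\Gamma_c,\,y_1:\tau[1],\dots,y_n:\tau[n]. \]
Suppose that a term $N$ solves $Q$. By \eqref{eq:pad}, the term
$\lambda y_1\dots y_n.N$ has in $\Gamma_c$ every component of $A(c)$ as a
type, and hence has type $A(c)$. This contradicts the hypothesis. So $Q$ is
not solved, and it has a minimal unsolved subset $P'$, which is a critical
stage.

Let $r$ and $\sigma$ be the two projections from $P'$. A term solving
$r(P')$ would solve $P'$, by weakening. Since $P$ is critical, it follows
that $r(P')=P$. Finally, $\sigma[j]$ is inhabited by $y_j$ if $j\le n$, and
by any closed term otherwise.
\end{proof}

\begin{lemma}\label{l:limit}
For every critical stage $P_0$ there are a space $(I,\Bb)$ and a family
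$r_0:I\to P_0$ such that $A\circ r_0$ is true whenever $A$ is a function on
$P_0$ inhabited at $P_0$.
\end{lemma}
\begin{proof}
We build a sequence $P_0\leftarrow P_1\leftarrow\cdots$ of critical
extensions. At step $n$ we consider one function from some $P_m$, with
$m\le n$, to types, and we compose it with the surjection $P_n\to P_m$. If
the result is inhabited at $P_n$, we put $P_{n+1}=P_n$. Otherwise $P_{n+1}$
is given by Lemma~\ref{l:witness}. There are countably many functions from
each $P_m$ to types, so by dovetailing we ensure that each of them is
considered at some step.

Let $I$ be the set of sequences $(c_n)_n$ such that $c_n\in P_n$ and
$c_{n+1}$ is mapped to $c_n$. The projections $r_n:I\to P_n$ are
surjective, because the maps $P_{n+1}\to P_n$ are. Let $\Bb$ consist of the
sets $r_n^{-1}(Q)$, for $n\in\Nat$ and $Q\subseteq P_n$. Every family over
$(I,\Bb)$ factors uniquely through $r_n$ for all large $n$. Call a family
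of types \emph{eventually inhabited} if its factorization is inhabited at
some $P_n$, and hence at all later stages. It suffices to show that a
family $A$ is false iff it is not eventually inhabited. We use induction on
its weight.
\begin{itemize}
\item (if) At the step where a factorization of $A$ is considered,
Lemma~\ref{l:witness} is applied. It yields a selection $\sigma$ of $A$
such that all the $\sigma[j]$ are eventually inhabited. They are true by
the induction hypothesis, so $A$ is false.
\item (only if) Let $\sigma$ be a selection of $A$ such that all the
$\sigma[j]$ are true, and let $k$ bound the arities of its values. Suppose
that $A$ is eventually inhabited. By the induction hypothesis there is a
stage $P_n$, through which $\sigma$ factors, at which $A$ has an inhabitant
$M$ and $\sigma[1],\dots,\sigma[k]$ have inhabitants $N_1,\dots,N_k$. By
\eqref{eq:pad}, the term $MN_1\dots N_k$ solves $P_n$. This is impossible,
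since $P_n$ is critical.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Characterizing Inhabitation]\label{t:char}
For a type $A$ of \sys{Scott}, the following are equivalent:
\begin{enumerate}
\item $A$ is inhabited;
\item $\sem A\sle\sem M$ in $D_\infty$ for some closed term $M$;
\item $A$ is valid.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) is \eqref{eq:sound}, and (2)$\Rightarrow$(3) is
Lemma~\ref{l:soundness}. In particular $o$ is not inhabited, so the stage
with one point and the empty environment is critical.

For (3)$\Rightarrow$(1), suppose that $A$ is not inhabited.
Lemma~\ref{l:witness} gives a critical stage $P_0$ and a function
$\sigma:P_0\to\comp(A)$ such that all the $\sigma[j]$ are inhabited at
$P_0$. Over the space of Lemma~\ref{l:limit}, $\sigma\circ r_0$ is a
selection of the constant family $A$, and all its arguments are true. So
$A$ is not valid.
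\end{proof}

\section{The Inhabitation Algorithm}\label{s:algo}

Let $T$ be a finite set of types. Let $n_T$ be the largest arity of their
components, or $0$ if there is none, and let
$T_j=\{\sigma[j]\mid B\in T,\ \sigma\in\comp(B)\}$. By induction on the
largest number of occurrences of $o$ in a member of $T$, we define a
formula in the language of Boolean algebras, with free variables
$(x_B)_{B\in T}$:
\[
F_T\ :=\ \exists(y_{B,\sigma})_{B\in T,\,\sigma\in\comp(B)}\
\Big(\bigwedge_{B\in T}x_B=\biguplus_{\sigma}y_{B,\sigma}\ \wedge
\bigwedge_{1\le j\le n_T}\neg F_{T_j}\big((t^j_C)_{C\in T_j}\big)\Big).
\]
Here $x=\biguplus_\sigma y_\sigma$ says that the $y_\sigma$ are pairwise
disjoint and have join $x$, and $t^j_C$ is the join of the $y_{B,\sigma}$
such that $\sigma[j]=C$. This is a transcription of
Definition~\ref{d:truth}: a $T$-valued family $A$ over $(I,\Bb)$ is false
iff $F_T$ holds in $\Bb$ of the sets $A^{-1}(B)$.

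\begin{theorem}[Decidability]\label{t:dec}
Inhabitation in \sys{Scott} is decidable.
\end{theorem}
\begin{proof}
By Stone's representation theorem, every non-trivial Boolean algebra is
isomorphic to the algebra of a space. So, by Theorem~\ref{t:char}, $A$ is
inhabited iff the sentence $0=1\vee\neg F_{\{A\}}(1)$ holds in all Boolean
algebras. The first-order theory of Boolean algebras is decidable
\cite{Tar,Kop}.
\end{proof}

\subsection{Complexity of the Problem}

We recall Tarski's invariants (see \cite[\S18]{Kop}). The \emph{derivative}
of a Boolean algebra is its quotient by the ideal of those elements that
are the join of an atomic and an atomless element. Derivatives commute with
finite products. Write $\Ab^{(d)}$ for the $d$-th derivative of $\Ab$. The
\emph{level} of a non-trivial $\Ab$ is the largest $d$ such that
$\Ab^{(d)}$ is non-trivial, or $\infty$ if there is no largest one. An
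algebra of finite level $d$ has \emph{invariant} $(d,e,m)$, where
$m\in\Nat\cup\{\infty\}$ is the number of atoms of $\Ab^{(d)}$, and $e$ is
$1$ or $0$ according to whether $\Ab^{(d)}$ has a non-zero atomless element
or not. The triples that occur are exactly those with $e+m>0$. In a product
of two algebras of different levels, the higher one determines the
invariant. For equal finite levels, the invariant of the product is
$(d,\max(e_1,e_2),m_1+m_2)$.

The \deft{$k$-class} of an algebra is \emph{trivial} if the algebra is
trivial, \emph{high} if its level is at least $k$, and $(d,e,\min(m,2^k))$
otherwise. A $k$-class takes $O(k)$ bits. The $k$-class of a product is
computed from those of the factors in polynomial time. The next lemma is a
form of the standard back-and-forth argument (cf.~\cite{Koz}); we prove it
in order to fix the bounds.

\begin{lemma}\label{l:EF}
Let $\Ab_t$ and $\Bb_t$ have the same $k$-class, for $t=1,\dots,s$. A
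formula of quantifier rank at most $k$ holds of the units of the factors in
$\prod_t\Ab_t$ iff it holds of them in $\prod_t\Bb_t$.
\end{lemma}
\begin{proof}
By induction on $k$. A quantifier-free formula only depends on which
factors are trivial. An element of a product cuts each factor into two
factors. So it suffices to prove that, if $\Ab=\Ab_1\times\Ab_2$ and $\Bb$
have the same $(k+1)$-class, then $\Bb\cong\Bb_1\times\Bb_2$, where $\Bb_i$
has the $k$-class of $\Ab_i$. This is clear if some $\Ab_i$ is trivial.
Otherwise let their levels be $d_1\le d_2$.
\begin{itemize}
\item Let $d_1<d_2$ or $d_1>k$, and put $d=\min(d_1,k)$. The level of $\Bb$
exceeds $d$, so $\Bb^{(d)}$ has infinitely many atoms and a non-zero
atomless element. Hence $\Bb$ has a factor with any prescribed invariant
$(d,e,m)$, $m$ finite. Choose such a factor $\Bb_1$ with the $k$-class of
$\Ab_1$. The complementary factor has the $k$-class of $\Bb$, which is that
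of $\Ab_2$.
\item Let $d_1=d_2=d\le k$, and let $(d,e_i,m_i)$ be the invariant of
$\Ab_i$. Then $\Bb$ has level $d$, so the unit of $\Bb^{(d)}$ is the join
of an atomless and an atomic element. Divide the former into two parts, the
$i$-th being non-zero iff $e_i=1$. The number of atoms below the latter
agrees with $m_1+m_2$ up to the threshold $2^{k+1}$. Assuming $m_1\le m_2$,
give $\min(m_1,2^k)$ atoms to the first part and the rest of the atomic
element to the second. Then lift this partition to $\Bb$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Complexity]\label{t:pspace}
Inhabitation in \sys{Scott} is PSPACE-complete.
\end{theorem}
\begin{proof}
(Upper bound) Let $A$ have $n$ symbols. Every set $T$ met in the definition
of $F_{\{A\}}$ consists of subexpressions of $A$ and possibly $\omega$, and
a subexpression has at most $n$ components. So a quantifier block has at
most $n^2$ variables, and at most $n$ non-empty blocks are nested. Thus all
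these $F_T$ have quantifier rank at most $k=n^3$.

By Lemma~\ref{l:EF}, whether $F_T$ holds of the units of the factors in
$\prod_{B\in T}\Bb_B$ only depends on the $k$-classes $\kappa_B$ of the
factors; when it does, we say that $F_T$ holds of $(\kappa_B)_B$. This is
the case iff there are $k$-classes $\kappa_{B,\sigma}$ such that
\begin{itemize}
\item each $\kappa_B$ is the product of the $\kappa_{B,\sigma}$, the empty
product being trivial, and
\item for no $j\le n_T$ does $F_{T_j}$ hold of
$\big(\prod_{\sigma[j]=C}\kappa_{B,\sigma}\big)_{C\in T_j}$.
\end{itemize}
In one direction, take the classes of the factors given by the witnesses
$y_{B,\sigma}$. In the other, take algebras of classes $\kappa_{B,\sigma}$
and use their products as the $\Bb_B$. We evaluate this recursion depth
first, enumerating the classes. Its depth is at most $n+1$, and each call
uses polynomial space. Finally, $A$ is inhabited iff $F_{\{A\}}$ holds of
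no non-trivial class.

(Lower bound) We reduce from the truth of formulas
$\Phi=\exists v_1\forall v_2\dots\exists v_{n-1}\forall v_n\,\phi$, where
$\phi$ is a conjunction of clauses $C_1,\dots,C_m$; this problem is
PSPACE-complete \cite{SM}. For $b\in\{0,1\}$, let
$L_{i,b}=L^1\to\dots\to L^m\to o$, where $L^j$ is $\omega$ if setting
$v_i=b$ satisfies $C_j$, and is $o$ otherwise. Writing $\neg B$ for
$B\to o$, put
\begin{align*}
Q_i&=\neg^{i-1}\big(\neg^{n-i+1}L_{i,0}\ \cap\ \neg^{n-i+1}L_{i,1}\big),\\
A&=\textstyle\bigcap_{i=1}^n\big(E_{i,1}\to\dots\to E_{i,n}\to
S_{i,1}\to\dots\to S_{i,n}\to Q_i\to o\big),
\end{align*}
where $E_{i,i}=\omega$ and $S_{i,i}=\por$, while $E_{i,j}=o$ and
$S_{i,j}=o\to o\to o$ for $j\ne i$. The type $A$ has polynomial size.

A selection of $A$ is a partition $X_1,\dots,X_n$ of the space, with
possibly empty parts. By Example~\ref{e:valid}(1,2), its first $2n$
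arguments are true iff all the $X_i$ are atoms. Assume that they are. Then
every family is constant on each $X_i$. The family $(L_{i,b_i})_i$ is false
iff each of its arguments takes the value $\omega$ somewhere, that is, iff
$(b_1,\dots,b_n)$ satisfies $\phi$. When Definition~\ref{d:truth} is
unfolded $n$ times on the family $(Q_i)_i$, the only choice at the $i$-th
unfolding is that of $b_i$. So $(Q_i)_i$ is false iff
$\exists v_1\neg\exists v_2\neg\dots\exists v_n\neg\phi$, which is $\Phi$
since $n$ is even. Therefore $A$ is valid iff $\Phi$ holds.
\end{proof}

\section{Inhabitation for the Other Systems}\label{s:others}

\begin{lemma}\label{l:trivial}
In \sys{Park} and in \sys{AO} every type is inhabited.
\end{lemma}
\begin{proof}
Let $U_0$ be $o$ in \sys{Park} and $\omega$ in \sys{AO}, and let
$U_{n+1}=\omega\to U_n$. Then $U_1\le U_0$, hence $U_{n+1}\le U_n$. By
induction on $A$, some $U_n$ is below $A$. The identity has type $U_0$, so
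$\lambda x_1\dots x_ny.y$ has type $U_n$.
\end{proof}

For the other ten systems we give a single reduction, which uses two goal
types $p$ and $q$ as parameters. A \deft{machine} has a finite set $L$ of
labels, an initial label $\ell_0$, a final label $\ell_f$, and finitely
many transitions $(\ell,\mathit{op},\ell')$ with $\ell\ne\ell'$. The
operation $\mathit{op}$ is an increment, a decrement or a zero test of a
counter $i\in\{1,2\}$. A decrement is enabled when the counter is positive,
and a zero test when it is zero. The machine \deft{halts} if a
configuration with label $\ell_f$ is reachable from $(\ell_0,0,0)$. Halting
is undecidable \cite{Min}.

\subsection{From Machines to Types}

We use judgements of the following \deft{sorts}: the labels, four counter
sorts $a_1,a_2,b_1,b_2$, and two \emph{monitors} $m,m'$. In the labels and
the counter sorts, $p$ and $q$ denote two fixed types. In each monitor,
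both letters denote one and the same type. These types are as follows:
\[
\begin{array}{l|cccc}
 & p & q & \text{type of }m & \text{type of }m'\\ \hline
\sys{HR} & (o\to\iota)\to\iota & (\iota\to\iota)\to\iota &
 (\iota\to\iota)\to o & (\iota\to o)\to\iota\\
\sys{Plotkin} & o & \omega\to o & o & o\\
\text{other systems} & o & \iota & o & o
\end{array}
\]
When there are infinitely many atoms, $o$ and $\iota$ are any two of them.
We think of a judgement as \emph{marked} if its goal is $q$. The marks are
moved by four \deft{actions}:
\[
\keep=(p\to p)\cap(q\to q),\quad \take=p\to q,\quad
\give=(q\to p)\cap(q\to q),\quad \test=q\to q.
\]
An arrow $B\to C$ is read as ``if the goal is $C$, continue with the goal
$B$''. For a transition $e=(\ell,\mathit{op},\ell')$ and a sort $s$, the
action $T_{e,s}$ is $\take$ if $s=\ell$; it is $\give$ if $s=\ell'$; it is
$\test$ if $s=b_i$ and $e$ tests counter $i$; and it is $\keep$ otherwise.

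We define types $X_{e,s}$ for zero tests and increments. If $e$ is a zero
test, then $X_{e,s}=T_{e,s}$. Let $e$ increment counter $i$, and let
$d_1,\dots,d_k$ be the transitions that decrement this counter. In sort
$s$, write $\langle B\rangle$ for $T_{d_1,s}\to\dots\to T_{d_k,s}\to B$. If
$s\notin\{a_i,b_i\}$, then $X_{e,s}$ is obtained from $T_{e,s}$ by
replacing each of its displayed arrows $B\to C$ by $\langle B\rangle\to C$.
Moreover,
\begin{align*}
X_{e,a_i}&=\big((\langle p\rangle\cap(\take^k\to q))\to p\big)\ \cap\
 \big(\langle q\rangle\to q\big),\\
X_{e,b_i}&=\big((\langle p\rangle\cap(\give^k\to p))\to p\big)\ \cap\
 \big((\langle q\rangle\cap(\give^k\to p))\to q\big).
\end{align*}
So an increment binds variables by which the new unit can later be removed,
and it creates new judgements. Those of sort $a_i$ prevent the unit from
being removed twice. Those of sort $b_i$ block the zero tests until it has
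been removed.

Let $H_s$ be $q$ if $s=\ell_f$, and $p\cap q$ otherwise. Let $G_s$ be $q$
if $s\in\{\ell_0,b_1,b_2\}$, and $p$ otherwise. If $e_1,\dots,e_r$ are the
zero tests and the increments of the machine, we put
\[ \Theta=\bigcap_s\big(X_{e_1,s}\to\dots\to X_{e_r,s}\to H_s\to G_s\big). \]

\begin{lemma}\label{l:halts}
If the machine halts, then $\Theta$ is inhabited.
\end{lemma}
\begin{proof}
Fix a run of $n$ steps leading to $\ell_f$. An increment at step $t$
creates a \emph{unit} $t$ of its counter. A decrement consumes an arbitrary
unit of its counter that has not yet been consumed. A unit is \emph{live}
from its creation until it is consumed. Put $N_n=z$ and, if step $t$ uses
the transition $e$,
\[
N_{t-1}=\begin{cases}
x_e\,N_t & \text{if $e$ is a zero test,}\\
x_e\,(\lambda y_{t,d_1}\dots y_{t,d_k}.N_t) & \text{if $e$ is an increment,}\\
y_{u,e}\,N_t & \text{if $e$ is a decrement consuming $u$.}
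\end{cases}
\]
Consider triples $(s,Z,C)$, where $s$ is a sort, $C$ is one of the letters
$p,q$, and $Z$ is a set of units created in the first $t$ steps. The units
in $Z$ must belong to counter $i$ if $s\in\{a_i,b_i\}$, and $Z$ must be
empty for the other sorts. The triple is \emph{admissible at $t$} if, after
$t$ steps:
\begin{itemize}
\item for $s\in L$: $C=q$ iff $s$ is the current label;
\item for $s=a_i$: $Z$ has exactly one live unit if $C=q$, and none if $C=p$;
\item for $s=b_i$: $Z$ has a live unit if $C=p$.
\end{itemize}
Its environment $\Gamma$ declares $x_e:X_{e,s}$, $z:H_s$, and the variables
$y_{u,d}$ with $u\le t$. The type of $y_{u,d}$ is $T_{d,s}$ if $u\notin Z$.
If $u\in Z$, it is $\take$ for $s=a_i$ and $\give$ for $s=b_i$.

We show that $\Gamma\vdash N_t:C$ for all admissible triples, by downward
induction on $t$. For $t=n$ we have $H_s\le C$. To pass from $t$ to $t-1$,
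we check that the type of the head variable of $N_{t-1}$ has an arrow with
target $C$, whose source only requires triples admissible at $t$. For
labels and monitors this is immediate from the definition of $T_{e,s}$. Let
$i$ be the counter concerned by step $t$. The triples of the other counter
do not change.
\begin{itemize}
\item Zero test. No unit of counter $i$ is live, so $C=q$ for $s=b_i$, and
$\test$ applies. The triples of sorts $a_i$ and $b_i$ do not change.
\item Decrement consuming $u$. If $u\notin Z$, the triple does not change.
Let $u\in Z$. If $s=a_i$, then $C=q$, and $\take$ leads to $(s,Z,p)$, with
no live unit left in $Z$. If $s=b_i$, then $\give$ leads to $(s,Z,q)$.
\item Increment. The triple $(s,Z,C)$ is required again. In addition,
$(a_i,Z,p)$ requires $(a_i,Z\cup\{t\},q)$, and $(b_i,Z,C)$ requires
$(b_i,Z\cup\{t\},p)$. These are admissible, since $t$ is live.
\end{itemize}
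Every $(s,\emptyset,G_s)$ is admissible at $0$, so
$\vdash\lambda x_{e_1}\dots x_{e_r}z.N_0:\Theta$. The only instances of
subtyping used are $A\cap B\le A$ and $A\cap B\le B$, so the derivation is
correct in all ten systems.
\end{proof}

\subsection{From Non-Halting to Emptiness}

Assume now that the machine does not halt. Let
\[ I=L\cup\{m,m'\}\cup(\{a_1,a_2,b_1,b_2\}\times\Nat), \]
and let $\Bb$ be its powerset. Every point has an evident sort. Given a
model $D$ of the system, we identify types with their interpretations, so
that $X_e$, $H$ and $G$ become $K$-valued families.

A \deft{state} is a triple $\gamma=(\ell,V_1,V_2)$, with
$V_1,V_2\subseteq\Nat$ finite, such that $(\ell,|V_1|,|V_2|)$ is reachable.
Its \emph{marked} points are $\ell$, the $(a_i,u)$ with $u\in V_i$, and the
$(b_i,u)$ with $u\notin V_i$. Its \deft{code} $\hat\gamma$ is the family
equal to $q$ at the marked points and to $p$ elsewhere. A \deft{goal
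family} is one whose value at each point is among $\bot,p,q,p\sqcup q$,
read in the sort of that point.

\begin{lemma}\label{l:fit}
Each of the ten systems has a model $D$, a base and a world $w_0$ such that:
\begin{enumerate}
\item $p\ne\bot\ne q$ in every sort, and $p\not\sle q$ except in the
monitors;
\item for every goal family $g$ and world $w$: $g\notin R_w$ iff $w=w_0$
and $g\sge\hat\gamma$ for some state $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case (1) is immediate from the description of $D$.

\emph{Systems other than \sys{Plotkin} and \sys{HR}.} Let $D_0$ be the
chain $\bot\sqsubset\iota\sqsubset o$, and let $i(\iota)=(o\step\iota)$.
Put $i(o)=(\bot\step o)$ for \sys{DHM}, and $i(o)=(\iota\step o)$
otherwise. Any further atoms are interpreted as $o$. Take a single world,
and let $R^0$ consist of the $D_0$-valued families that are above no code.
(B1) holds because $a\cdot b\sle a$ on $D_0$. For (B2), let
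$a\sge\hat\gamma$, and let $b$ be $\hat\gamma$ with the values $o$ and
$\iota$ exchanged. Then $a\cdot b\sge\hat\gamma\cdot b=\hat\gamma$.
Moreover $b\in R^0$, since $b(m)=\iota$ while all codes have the value $o$
at $m$. Statement (2) is the definition of $R^0$.

\emph{System \sys{Plotkin}.} Let $D_0=\{\bot,o,\bar o,\top\}$ be the
four-element Boolean lattice, and let $a\mapsto\bar a$ be the automorphism
exchanging its two middle elements. Put $a\cdot b=\bar a$. Then $p=o$ and
$q=(\bot\step o)=\bar o$. Take a single world, and let $a\in R^0$ iff
neither $a$ nor $\bar a$ is above a code. (B1) is clear, and (B2) holds
with $b=\bot$. If $g$ is a goal family, then $\bar g(m)\in\{\bot,\bar o\}$,
so $\bar g$ is above no code. This gives (2).

\emph{System \sys{HR}.} Let $D_0$ be the same chain as in the first case,
with $i(o)=(\iota\step o)$ and $i(\iota)$ the identity. Thus, on $D_0$,
$a\cdot b$ is $\bot$ if $a$ or $b$ is $\bot$, and is $a\sqcup b$ otherwise.
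Let $J=I\setminus\{m,m'\}$, and let $S_\gamma$ be the set of points of $J$
that are not marked in $\gamma$; it is never empty. The worlds, ordered by
inclusion, are $w_0=\emptyset$ and the sets $\{m\}\cup S$, where
$S\subseteq J$ includes no $S_\gamma$. Let $a\in R^0_w$ iff $a$ takes the
value $\bot$ somewhere or $a^{-1}(o)\subseteq w$. (B1) is clear, and (B2)
holds with $b$ constantly $\iota$.

Every $K$-valued family that takes the value $\bot$ belongs to $R_w$. This
follows from \eqref{eq:L}, by induction on an $n$ such that the family is
$D_n$-valued. Now $(a\step b)\cdot f$ equals $b$ if $f\sge a$, and takes
the value $\bot$ otherwise. By \eqref{eq:L} and downward closure we get
\begin{equation}\label{eq:kripke}
(a\step b)\in R_w\quad\text{iff}\quad
\text{for all $w'\supseteq w$, $a\in R_{w'}$ implies $b\in R_{w'}$.}
\end{equation}
Write $\chi_S$ for the family equal to $o$ on $S$ and to $\iota$ elsewhere,
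so that $\chi_S\in R_w$ iff $S\subseteq w$. A goal family that takes the
value $\bot$ is above no code and belongs to every $R_w$, as (2) requires.
Since $q\sle p$, every other goal family has the form
\[ g=(\chi_S\step\chi_{\{m'\}})\step\chi_{\{m\}}, \]
where $S$ is the set of points of $J$ at which $g$ equals $p$. Note that
$g\sge\hat\gamma$ iff $S\supseteq S_\gamma$. The only world not containing
$m$ is $w_0$. So by \eqref{eq:kripke}, $g\notin R_w$ iff $w=w_0$ and
$(\chi_S\step\chi_{\{m'\}})\in R_{w_0}$. No world contains $m'$, so the
latter condition says that no world includes $S$, that is, that $S$
includes some $S_\gamma$.
\end{proof}

\begin{lemma}\label{l:empty}
Under conditions (1) and (2) of Lemma~\ref{l:fit}, no closed term $M$
satisfies $\sem\Theta\sle\sem M$.
\end{lemma}
\begin{proof}
Write $R$ for $R_{w_0}$. Every action, and every $X_{e,s}$, has the form
$T=(B_p\to p)\cap(B_q\to q)$, where the first arrow may be absent. When
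both are present, inspection shows that $q\sle p$ implies $B_q\sle B_p$,
and that $B_p=B_q$ in the monitors. By (1), for every $f\in D$:
\begin{itemize}
\item if $T\cdot f\sge p$, then the first arrow is present and $f\sge B_p$;
\item if $T\cdot f\sge q$, then $f\sge B_q$.
\end{itemize}
If $T$ is a family of types of this form, then $T\cdot f$ is a goal family
for every family $f$. So, by \eqref{eq:L} and (2), in order to prove
$T\in R$ it suffices to show that $T\cdot f\sge\hat\gamma$ implies
$f\notin R$. We do this in three cases, each concerning a transition from
$\ell$ to $\ell'$. In all of them the first arrow is absent at the point
$\ell$, so $\ell$ is marked and $\gamma=(\ell,V_1,V_2)$.
\begin{itemize}
\item Let $T=X_e$, where $e$ tests counter $i$. The first arrow is absent
at every $(b_i,u)$, so $V_i=\emptyset$. Then $\gamma'=(\ell',V_1,V_2)$ is a
state, and $f\sge\hat\gamma'$. By (2), $f\notin R$.
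\item Let $d$ decrement counter $i$, and let $u\in\Nat$. Let $T=Y_{u,d}$ be
the family equal to $\take$ at $(a_i,u)$, to $\give$ at $(b_i,u)$, and to
$T_{d,s}$ at every other point of sort $s$. The point $(a_i,u)$ must be
marked, so $u\in V_i$. Changing the label to $\ell'$ and removing $u$ from
$V_i$ gives a state $\gamma'$ with $f\sge\hat\gamma'$. So $f\notin R$, and
we have proved that $Y_{u,d}\in R$.
\item Let $T=X_e$, where $e$ increments counter $i$. Choose $u\notin V_i$,
and let $\gamma'$ be the state obtained by changing the label to $\ell'$
and adding $u$ to $V_i$. At $(a_i,u)$, which is not marked in $\gamma$, the
value of $f$ is above $\take^k\to q$. At $(b_i,u)$ it is above
$\give^k\to p$. At every other point $c$ it is above
$\langle\hat\gamma'(c)\rangle$. Hence
$f\cdot Y_{u,d_1}\cdots Y_{u,d_k}\sge\hat\gamma'$. Since the $Y_{u,d_j}$
belong to $R$ and $\hat\gamma'$ does not, $f\notin R$.
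\end{itemize}
So all the $X_e$ belong to $R$. The goal family $H$ belongs to $R$ too,
because $H(\ell_f)=q$ and no state has the label $\ell_f$. If
$\sem\Theta\sle\sem M$, then Lemma~\ref{l:invariance} puts the family
$X_{e_1}\step\dots\step X_{e_r}\step H\step G$ in $R$, and \eqref{eq:L}
gives $G\in R$. But $G$ is the code of $(\ell_0,\emptyset,\emptyset)$,
which contradicts (2).
\end{proof}

\begin{theorem}[Classification]\label{t:others}
Every type is inhabited in \sys{Park} and \sys{AO}. Inhabitation is
undecidable in \sys{CDZ}, \sys{DHM}, \sys{HR}, \sys{HL}, \sys{Plotkin},
\sys{BCD}, \sys{Engeler}, \sys{CDS}, \sys{CDV} and \sys{CD}.
\end{theorem}
\begin{proof}
The first statement is Lemma~\ref{l:trivial}. By Lemmas~\ref{l:halts},
\ref{l:fit} and~\ref{l:empty}, together with \eqref{eq:sound}, the type
$\Theta$ is inhabited iff the machine halts.
\end{proof}

The same argument shows that the size of the initial lattice in
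Theorem~\ref{t:dec} cannot be increased.

\begin{corollary}
Let $D$ be the inverse limit over a finite lattice $D_0$ with the standard
embedding $a\cdot b=a$. The problem whether a given compact element lies
below the denotation of a closed term is decidable iff $D_0$ has at most
two elements.
\end{corollary}
\begin{proof}
The case of one element is trivial. With two elements, every compact
element is effectively of the form $\sem A$, since it is either in $D_0$ or
a finite join of step functions between elements of a lower $D_n$. So
Theorems~\ref{t:char} and~\ref{t:dec} apply. Otherwise, regard $D$ as a
model of \sys{BCD} with $o=\top$ and $\bot\sqsubset\iota\sqsubset\top$. The
base in the first case of Lemma~\ref{l:fit}, and its verification, work
unchanged. By Lemmas~\ref{l:halts} and~\ref{l:empty}, $\sem\Theta$ lies
below the denotation of a closed term iff the machine halts.
\end{proof}

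\section{Conclusion and Further Work}\label{s:concl}

Among the thirteen standard systems, \sys{Scott} is the only one whose
inhabitation problem is decidable and non-trivial. Its empty types are
exactly those which, over some Boolean algebra, have a selection whose
arguments are all true. This reduces inhabitation to a first-order theory,
and gives it the same complexity as inhabitation for simple types
\cite{Sta}.

The question of \cite{TLCA} can be asked for any preorder on types, and we
have no criterion covering all of them. Lemmas~\ref{l:halts}
and~\ref{l:empty} give a sufficient condition for undecidability, which can
be tried on other systems. We have also not bounded the size of the least
inhabitant in \sys{Scott}: once a type is known to be valid, we only find
an inhabitant by enumerating derivations. Finally, Theorem~\ref{t:char}
concerns lower bounds on denotations. We do not know whether it is
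decidable if some closed term has a given type and fails to have another.

\end{document}
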